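\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{res}{Result}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\Fp}{\overline{\bf F}_p}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cV}{{\cal V}}
\newcommand{\rel}{{\rm rel}}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
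\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\title{Asymptotic Cones, the Bernstein Ideal\\ and its Slopes without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $f=(f_1,\dots,f_r)$ be nonzero holomorphic functions on a connected complex manifold $X$ of dimension $n$, and let $F$ be their product. The distribution $|f_1|^{2s_1}\cdots|f_r|^{2s_r}$ is meromorphic in $s\in\C^r$. Its poles lie on affine hyperplanes, whose directions were studied by F.~Loeser \cite{L}. They are controlled by functional equations, which make sense for any holonomic module $M=\cD_Xm$. Put
$$N=\cD_X[s]\,mf^s,\qquad Q=\frac{\cD_X[s]\,mf^s}{\cD_X[s]\,Fmf^s},\qquad \cB_x={\rm Ann}_{\C[s]}\,Q_x .$$
C.~Sabbah \cite{S1} proved that the Bernstein ideal $\cB_x$ contains a product of polynomials of degree one. Ph.~Maisonobe \cite{Mai} showed that there is a smallest possible set of directions for the factors of such a product. It consists of the directions of the hyperplanes contained in the zero set $V(\cB_x)$. {\bf These directions are the slopes of $(m,f)$ at $x$, and we denote their set by $\cH(m,x,f)$.}\\

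For regular modules the slopes have a geometric description. Let $\Lambda\subset T^*X$ be a closed Lagrangian subvariety, not necessarily conic. Let $W=W_{f,\Lambda}$ be the closure in $T^*X\times\C^r$ of
$$\Big\{\Big(x,\ \xi+\sum_i s_i\frac{df_i}{f_i}(x),\ s\Big)\ ;\ (x,\xi)\in\Lambda,\ F(x)\ne0,\ s\in\C^r\Big\},$$
and let $W(0)\subset T^*X$ be its fibre over $s=0$. If $\Lambda$ is a cycle, $W$ is the cycle defined by linearity. Consider the irreducible components $G$ of $W\cap F^{-1}(0)$ whose image in $X$ has $x$ in its closure, and whose image in $\C^r$ is Zariski dense in an affine hyperplane $H_G$. {\bf We denote by $\cH(\Lambda,x,f)$ the set of directions of these hyperplanes $H_G$.} Finally, the asymptotic cone $Z_\infty$ of a subvariety $Z$ of a vector bundle is the set of limits of sequences $h_kz_k$, with $z_k\in Z$ and $h_k\to0$ in $\C^*$.

R\'esultat 6 of \cite{Mai} says that if $M$ is {\em regular}, then its characteristic variety $\Lambda=\car M$ satisfies, for all $f$ and $x$,
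\begin{equation}\tag{$*$}\label{star}
\cH(m,x,f)=\cH(\Lambda,x,f)\qquad\text{and}\qquad \car^\rel N=W(0)_\infty\times\C^r .
\end{equation}
Here $\car^\rel$ is the relative characteristic variety; in that situation $W(0)$ is already conic. The proof rests on \cite{S1} and on the work of J.~Brian\c{c}on, Ph.~Maisonobe and M.~Merle \cite{BMM}. Without regularity, both inclusions between the two sets of slopes fail. For $m=e^{x/y}$ and $f=(x,y)$, the slopes at the origin are $s_1=0$ and $s_1+s_2=0$, whereas $\car M$ gives $s_1=0$ and $s_2=0$.

{\bf The purpose of this article is to determine the slopes of an arbitrary holonomic module, and to decide whether some other Lagrangian satisfies (\ref{star}).} For algebraic modules such a Lagrangian always exists.

\begin{res}
To every holonomic module $M$ on a smooth complex algebraic variety $X$ one can attach an effective algebraic Lagrangian cycle $\Lambda(M)$ of $T^*X$. It is additive in exact sequences, and its asymptotic cone is the characteristic cycle of $M$. It satisfies (\ref{star}) for every generator $m$, every tuple $f$ of regular functions and every $x\in X$.
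\end{res}

This cycle does not depend on $f$. It also accounts for the multiplicities of the characteristic cycles $\CC^\sharp$ for the filtration in which the $s_i$ have weight one, and for the position of the hyperplanes $H_G$.

\begin{res}
For $\Lambda=\Lambda(M)$ we have equalities of cycles
$$\CC^\sharp N=W_\infty,\qquad \CC^\sharp Q=(W\cdot\dv F)_\infty .$$
There is a surjective ${\bf Q}$-linear map $\wp:\C\to\C$, vanishing on ${\bf Q}$ and independent of $M$ and $f$, such that $\wp(V(\cB_x))$ is the union of the hyperplanes $H_G$ attached to $x$. Here $\wp$ acts on each coordinate.
\end{res}

For analytic modules we use the resolution of turning points of K.~Kedlaya and T.~Mochizuki \cite{Ke,Mo}. From it we build rational functions $\zeta_x$ on $(\C^*)^r$ by a formula of A'Campo type (Definitions \ref{dloc} and \ref{dglob}). They involve only the orders of the $f_i$ along the divisors of the resolution, formal exponents, irregularity numbers, and Euler characteristics of fibres of strata. Write $\Exp(s)=(e^{2i\pi s_1},\dots,e^{2i\pi s_r})$.

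\begin{res}
Let $M=\cD_Xm$ be any holonomic module on a complex manifold, and let $f$ be holomorphic. Then $\Exp V(\cB_{x_0})$ is the union of the zeros and poles of the functions $\zeta_x$, for $x$ in a sufficiently small neighbourhood of $x_0$. The slopes at $x_0$ are the directions of these translated subtori.
\end{res}

The difference between the algebraic and the analytic answer cannot be removed.

\begin{res}
There is a holonomic module $M=\cD m$ near the origin of $\C^3$ with the following property. For no neighbourhood $U$ of the origin does a closed analytic Lagrangian subvariety of $T^*U$ satisfy (\ref{star}) for all tuples of polynomials $f$ and all $x\in U$.
\end{res}

Since \cite{Mai}, the set $\Exp V(\cB_x)$ has been identified with a monodromy support by N.~Budur, R.~van der Veer, L.~Wu and P.~Zhou \cite{BVWZ} for $M=\cO_X$, and by L.~Wu \cite{W} for regular $M$. For $M=\cO_X$, Result 3 follows from \cite{BVWZ}, Sabbah's formula for the zeta function \cite{S2}, and \cite{BLSW}. We take from \cite{BLSW} the idea of letting $x$ vary. In the irregular case, K.~Kudomi and K.~Takeuchi \cite{KT} expressed the characteristic cycles of certain standard modules as limits built from non-conic Lagrangian cycles, extending a formula of V.~Ginzburg \cite{Gi}.

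Our cycle $\Lambda(M)$ is an ultraproduct of the $p$-supports considered by M.~Kontsevich \cite{Ko}. That these are Lagrangian and of bounded degree is due to T.~Bitoun \cite{Bi}. Ultraproducts were used in a similar way for the Weyl algebra by Y.~Tsuchimoto \cite{Ts}. The observation behind Results 1 and 2 is that, in characteristic $p$, the $p$-th power of the shift $s\mapsto s+(1,\dots,1)$ acts as multiplication by the central element $F^p$.

The objects $\Lambda(M)$ and $\wp$ depend on a choice made once and for all, and $\Lambda(M)$ need not be conic when $M$ is regular. The case of an algebraic module and transcendental functions $f_i$ is covered here only by Result 3.

\tableofcontents

\section{Asymptotic cones and $p$-support of a $\cD_X[s]$-module}

\subsection{Sharp and relative characteristic varieties}

The order filtration of $\cD_X$ extends to $\cD_X[s]$ in two ways. The {\em sharp} filtration gives the $s_i$ weight one, and the {\em relative} filtration gives them weight zero. A coherent $\cD_X[s]$-module $P$ therefore has two characteristic varieties $\car^\sharp P$ and $\car^\rel P$ in $T^*X\times\C^r$.

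For a coherent sheaf ${\cal F}$ with support of dimension at most $d$, we write $[{\cal F}]_d$ for its $d$-dimensional cycle. We put $\CC^\sharp_dP=[\gr^\sharp P]_d$. We omit the index when it is $n+r$ for $N$, or $n+r-1$ for $Q$. For $c\in\C^r$ we put $P(c)=P/\sum(s_i-c_i)P$.

Let $\cM=M[1/F][s]f^s$ and ${\bf 1}=(1,\dots,1)$. Let $\tau$ be the $\cD_X$-linear automorphism $a(s)f^s\mapsto a(s+{\bf 1})Ff^s$ of $\cM$. Then $Q=N/\tau N$ and $\cM=\bigcup_k\tau^{-k}N$.

We use the following facts from \cite[R\'esultats 1--3]{Mai}. They hold for every holonomic $M$, and they pass to the algebraic setting by analytification.
\begin{itemize}
\item[(M1)] $\car^\rel N=\Sigma\times\C^r$ for a conic Lagrangian variety $\Sigma\subset T^*X$.
\item[(M2)] $V(\cB_x)=\{s\ ;\ (x,0,s)\in\car^\rel Q\}$.
\item[(M3)] The components of dimension $r-1$ of $V(\cB_x)$ are hyperplanes $L(s)=\alpha$, where $L$ has coprime coefficients in $\N$. Every other component lies in a translate of one of them by a vector of $\Z^r$.
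\end{itemize}
We call a hyperplane of the form appearing in (M3) {\em admissible}.

\subsection{Asymptotic cones}

Let ${\bf V}\to B$ be a vector bundle on a variety over an algebraically closed field, and let $Z\subset{\bf V}$ be irreducible of dimension $d$. The closure of $\{(hz,h)\,;\,z\in Z,\ h\ne0\}$ is flat over the $h$-line. Its fibre at $h=0$ is defined by the leading forms of the ideal of $Z$.

We write $Z_\infty$ both for the cycle of this fibre and for its support, and we extend the notation to cycles and to closed subsets. Over $\C$ this agrees with the definition in the introduction. The set $Z_\infty$ has pure dimension $d$. Its image in $B$, which is also its intersection with the zero section, is the closure of the image of $Z$.

\begin{lemma}\label{lcone}
Give the linear forms on ${\bf V}$ a fixed positive integer weight. Let ${\cal F}$ be a coherent sheaf on ${\bf V}$ of dimension at most $d$, with a good filtration. Then $\supp\gr{\cal F}=(\supp{\cal F})_\infty$ and $[\gr{\cal F}]_d=([{\cal F}]_d)_\infty$.
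\end{lemma}

\begin{proof}
By the usual comparison of good filtrations, the left-hand sides are independent of the filtration and additive in exact sequences. So we may take ${\cal F}=\cO_Z$ with $Z$ irreducible, where the statement is the definition.
\end{proof}

For $Z\subset T^*X\times{\bf A}^r$, the notation $Z_\infty$ refers to the vector bundle structure over $X$. The notation $Z^\rel_\infty$ refers to the structure over $X\times{\bf A}^r$.

\subsection{Functional equations in characteristic $p$}

In this subsection $X$ is smooth over $\Fp$, and $\cD_X$ is the sheaf of crystalline differential operators. Let ${\cal S}$ be the sheaf on $X$ of functions on $T^*X\times{\bf A}^r$. For a function $a$ and a vector field $v$, put
$$\iota(a)=a^p,\qquad\iota(v)=v^p-v^{[p]},\qquad\iota(s_i)=s_i^p-s_i .$$
In \'etale coordinates, $\iota(\xi_j)=\partial_j^p$. This defines a ring homomorphism from ${\cal S}$ to the centre of $\cD_X[s]$, over which $\cD_X[s]$ is finite. For $r=0$ it makes $\cD_X$ an Azumaya algebra of rank $p^{2n}$ on $T^*X$ \cite{BMR}.

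Through $\iota$, a coherent $\cD_X[s]$-module $P$ becomes a coherent sheaf on $T^*X\times{\bf A}^r$. We denote its support by $\supp_pP$. If this support has dimension at most $d$, we put $\cyc_dP=p^{-d}[P]_d$. For $r=0$ and $d=n$ this cycle has integer coefficients, by the Azumaya property. Let $\wp(c)=c-c^{1/p}$, acting on each coordinate of ${\bf A}^r$ and trivially on $T^*X$.

\begin{lemma}\label{lcar}
With this notation,
$$\car^\sharp P=(\supp_pP)_\infty,\qquad\CC_d^\sharp P=(\cyc_dP)_\infty,\qquad\wp(\car^\rel P)=(\supp_pP)_\infty^\rel .$$
\end{lemma}

\begin{proof}
Give $\xi$ and $s$ the weight $p$ in ${\cal S}$. Then $\iota$ is compatible with the sharp filtration, and $\gr\iota$ is the absolute Frobenius of ${\cal S}$. This map is finite, so a good sharp filtration of $P$ is good over ${\cal S}$. Direct image by Frobenius preserves supports and multiplies $d$-dimensional cycles by $p^d$. Lemma \ref{lcone} gives the first two formulas.

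Now give $s$ the weight zero and use the relative filtration. Then $\gr\iota$ is Frobenius on the functions on $T^*X$, and it sends $s_i$ to $s_i^p-s_i$. It is again finite. Since $\iota(s_i-\wp(c_i))=(s_i^p-s_i)-(c_i^p-c_i)$, it induces $(x,\xi,c)\mapsto(x,\xi,\wp(c))$ on closed points. Lemma \ref{lcone} gives the third formula.
\end{proof}

\begin{proposition}\label{pp}
Let $M=\cD_Xm$ have $p$-support of pure dimension $n$. Put $\Lambda=\cyc_nM$, and define $N$, $Q$ and $W=W_{f,\Lambda}$ as before. Then:
\begin{enumerate}
\item $\supp_pN=|W|$ and $\cyc_{n+r}N=W$;
\item $\supp_pQ=|W|\cap F^{-1}(0)$ and $\cyc_{n+r-1}Q=W\cdot\dv F$;
\item $W(0)=\bigcup_{c\in{\bf F}_p^r}\supp_pN(c)$ as sets.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\partial$ be a coordinate derivation and put $g_i=\partial(f_i)/f_i$. Jacobson's formula reads $(\partial+g)^p=\partial^p+g^p+\partial^{p-1}(g)$. Since $\partial+g_i=f_i^{-1}\partial f_i$ and $\partial^p$ is central, it gives $\partial^{p-1}(g_i)=-g_i^p$. Hence
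$$\Big(\partial+\sum s_ig_i\Big)^p=\partial^p+\sum(s_i^p-s_i)g_i^p=\iota\Big(\xi+\sum s_ig_i\Big).$$
Over $F\ne0$ we have $N=\cM$. The formula shows that there, as an ${\cal S}$-module, $N$ is the image of $M[s]$ under the translation $\xi\mapsto\xi+\sum s_i\,df_i/f_i$. The ring $\Fp[s]$ is free of rank $p^r$ over its image by $\iota$, so $\cyc_{n+r}M[s]=\Lambda\times{\bf A}^r$. This proves 1 over $F\neq0$. Moreover $\iota(F)=F^p$ acts injectively on $N\subset\cM$. So no associated prime of $N$ contains $F$, and 1 follows.

The map $\tau$ is ${\cal S}$-linear, because $s_i^p-s_i$ is invariant under $s_i\mapsto s_i+1$. Furthermore $\tau^p=F^p=\iota(F)$. The submodules $\tau^kN$ therefore give a filtration of $N/\iota(F)N$ with $p$ quotients, each isomorphic to $Q$ over ${\cal S}$. By Nakayama's lemma, $\supp_pQ=|W|\cap F^{-1}(0)$. Since $\iota(F)$ is injective on $N$,
$$p\,[Q]_{n+r-1}=[N/\iota(F)N]_{n+r-1}=[N]_{n+r}\cdot\dv F=p^{n+r}\,W\cdot\dv F .$$
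This proves 2. Assertion 3 follows from $N/\sum\iota(s_i)N=\bigoplus_{c\in{\bf F}_p^r}N(c)$.
\end{proof}

\section{Slopes of an algebraic holonomic module}

\subsection{Reduction modulo almost all primes}

Fix a non-principal ultrafilter on the set of primes. The phrase ``for almost all $p$'' refers to it. The ultraproduct of the fields $\Fp$ is algebraically closed, of characteristic zero, and has the cardinality of the continuum. {\bf We fix an isomorphism of this field with $\C$.}

The maps $c\mapsto c-c^{1/p}$ induce a map $\wp:\C\to\C$. It is additive and surjective, and $\wp(1)=0$. So it is ${\bf Q}$-linear and vanishes on ${\bf Q}$. It maps an admissible hyperplane $L(s)=\alpha$ onto the parallel hyperplane $L(s)=\wp(\alpha)$.

The inclusion of a finitely generated ring $A\subset\C$ is induced by homomorphisms $A\to\Fp$, defined for almost all $p$. A given nonzero element of $A$ has nonzero image for almost all $p$. An algebraic object of finite type over $\C$ has a model over some $A$, and so it has reductions, which we mark by an index $p$. Two models give the same reduction for almost all $p$.

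The complex points of a variety $Z$ are the classes of sequences of points of the $Z_p$. In particular, closed subsets and cycles are determined by their reductions. A property that holds at all closed points of a dense open subset of ${\rm Spec}\,A$ holds for almost all $p$. By generic flatness and \cite[\S9]{EGA}, reduction therefore commutes, for almost all $p$, with the following operations: taking irreducible components, closures of images, asymptotic cones, intersections with a divisor, and supports and cycles of coherent sheaves. It also commutes with characteristic varieties and cycles, since the graded module of a model is $A$-free after localizing $A$.

Conversely, let $Z_p$ be irreducible subvarieties of a fixed affine space, of fixed dimension and bounded degree. They are cut out, as sets, by a bounded number of polynomials of bounded degree. The classes of these polynomials define a complex variety with reductions $Z_p$. By the preceding paragraph it is irreducible, of the same dimension.

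\subsection{The Lagrangian cycle of a holonomic module}

We use the main theorem of Bitoun \cite{Bi}. {\em For a model over $A$ of a holonomic module, the $p$-supports at all closed points of a dense open subset of ${\rm Spec}\,A$ are Lagrangian.} This means that they have pure dimension $n$ and that the symplectic form vanishes on a dense open subset of them. The degree estimate below is also his when $X$ is an affine space.

\begin{proposition}\label{plag}
Let $M$ be holonomic on a smooth complex algebraic variety $X$. There is a unique cycle $\Lambda(M)$ of $T^*X$ such that $\Lambda(M)_p=\cyc_nM_p$ for almost all $p$. It is effective, Lagrangian and additive in $M$, and $\Lambda(M)_\infty$ is the characteristic cycle of $M$. If $X=\C^n$, its degree is at most the multiplicity $e(M)$ of $M$ for the Bernstein filtration.
\end{proposition}

\begin{proof}
Uniqueness is clear, so existence is a local question. We may assume that there is a closed embedding $i:X\to\C^{n'}$ such that $x_1,\dots,x_n$ are \'etale coordinates on $X$. Then $T^*X\subset\C^{n'+n}$. Fix finitely many generators of $M$. Let $M_{\le j}$ be the span of their images under words of length at most $j$ in $x_1,\dots,x_{n'},\partial_1,\dots,\partial_n$.

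We have $i_+M=\bigoplus_\gamma\partial''^\gamma M$, where $\partial''$ denotes the last $n'-n$ derivations of $\C^{n'}$. Each of our letters acts on $M\subset i_+M$ as an element of the Weyl algebra. As $i_+M$ is holonomic, $\binom{j+n'-n}{j}\dim M_{\le j}=O(j^{n'})$. So there is a constant $e$ with
$$\dim M_{\le j}\le (e+o(1))\,j^n/n!\,.$$
For $X=\C^n$ we can take $e=e(M)$.

Choose a model of $M$ that is free over $A$. The rank of a matrix can only drop under specialization, so $\dim(M_p)_{\le j}\le\dim M_{\le j}$ for all $j$. The space $(M_p)_{\le j_0}$ generates $M_p$ over the centre for some $j_0=j_0(p)$. Through $\iota$, polynomials of degree at most $j$ send it into $(M_p)_{\le pj+j_0}$. Letting $j$ tend to infinity, we get $\deg[M_p]_n\le ep^n$, that is, $\deg\cyc_nM_p\le e$.

The cycles $\cyc_nM_p$ have nonnegative integer coefficients. Their numbers of components, their multiplicities and the degrees of their components are thus bounded. So they are the reductions of a cycle $\Lambda(M)$. It is Lagrangian by Bitoun's theorem. It is additive because exact sequences remain exact for almost all $p$. Its asymptotic cone is given by Lemma \ref{lcar} with $r=0$.
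\end{proof}

\subsection{The Bernstein ideal and the components of $W\cap F^{-1}(0)$}

\begin{theorem}\label{talg}
Let $M=\cD_Xm$ be an algebraic holonomic module and $f$ a tuple of regular functions. Put $\Lambda=\Lambda(M)$ and $W=W_{f,\Lambda}$.
\begin{enumerate}
\item $\CC^\sharp N=W_\infty$ and $\CC^\sharp Q=(W\cdot\dv F)_\infty$. The supports of these cycles are $\car^\sharp N$ and $\car^\sharp Q$.
\item $\car^\rel N=W(0)_\infty\times\C^r$ and $\wp(\car^\rel Q)=(|W|\cap F^{-1}(0))^\rel_\infty$.
\item For each component $G$ of $|W|\cap F^{-1}(0)$, the closure of the image of $G$ in $X\times\C^r$ is a product $Z_G\times H_G$, where $H_G$ is an admissible hyperplane. For every $x\in X$,
$$\wp(V(\cB_x))=\bigcup_{G\,:\,x\in Z_G}H_G\qquad\text{and}\qquad\cH(m,x,f)=\cH(\Lambda,x,f).$$
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that forming $N$ and $Q$ commutes with reduction. Starting from a model of $(M,m,f)$ over $A$, define $N_A\subset\cM_A$ and $Q_A=N_A/\tau N_A$. These are models of $N$ and $Q$, because $\C$ is flat over $A$. After localizing $A$, the module $Q_A$ is flat. Then $\cM_A/N_A=\bigcup_k\tau^{-k}N_A/N_A$ is flat too, being a union of successive extensions of copies of $Q_A$. Hence $N_A\otimes\Fp\to\cM_A\otimes\Fp$ is injective. So $N_p$ and $Q_p$ are the modules attached to $(M_p,m_p,f_p)$.

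Assertion 1 and the second formula of 2 now follow from Proposition \ref{pp} and Lemma \ref{lcar}.

Let $\Sigma$ be as in (M1). For almost all $p$, the same two statements give
$$(W(0)_\infty)_p=\bigcup_{c\in{\bf F}_p^r}\car N_p(c)\subset\Sigma_p .$$
Choose integers $c_1,\dots,c_r$ successively so that $s_i-c_i$ is injective on the quotient of $\gr^\rel N$ by the preceding elements. Only finitely many values are excluded at each step. Then $\gr N(c)=(\gr^\rel N)(c)$, so $\car N(c)=\Sigma$. The inclusion above is therefore an equality for almost all $p$. This proves 2.

By (M1)--(M3), the set $\wp(\car^\rel Q)$ lies in the product of $\Sigma$ with a finite union of admissible hyperplanes. By 2, it contains $G^\rel_\infty$, which has pure dimension $n+r-1$. So each component of $G^\rel_\infty$ is the product of a component of $\Sigma$ with an admissible hyperplane. The image of $G^\rel_\infty$ in $X\times\C^r$ is the closure of the image of $G$, and so it is irreducible. It is thus a single product $Z_G\times H_G$.

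Intersect the second formula of 2 with $\{(x,0)\}\times\C^r$ and use (M2). This gives the formula for $\wp(V(\cB_x))$. On the other hand, $\wp$ vanishes on $\Z^r$. By (M3), $\wp(V(\cB_x))$ is therefore the union of the $\wp(H)$, for the hyperplanes $H\subset V(\cB_x)$. Since $\wp(H)$ is a hyperplane parallel to $H$, the two sets of slopes agree.
\end{proof}

Together with Proposition \ref{plag}, this proves Results 1 and 2. It also bounds the slopes.

\begin{corollary}
Let $X=\C^n$ and $\delta=\deg F$. Write each slope of $(m,f)$ that occurs at some point of $X$ as $L(s)=0$, where $L$ has coprime coefficients in $\N$. Then
$$\sum_LL({\bf 1})\le e(M)\,\delta\,(\delta+1)^{n+r}.$$
\end{corollary}

\begin{proof}
Let $\widetilde G$ be a prime divisor above $G$ in the normalization of $|W|$, and put $n_i=\ord_{\widetilde G}f_i$. Since $\Lambda$ is Lagrangian, the symplectic form pulls back on $W$ to $\sum ds_i\wedge df_i/f_i$. This form is regular, so its residue along $\widetilde G$ vanishes. Hence $\sum n_is_i$ is constant on $H_G$, as in the conic case \cite{BMM}. The multiplicity of $G$ in $W\cdot\dv F$ is thus at least $\sum n_i\ge L({\bf 1})$, where $L=0$ is the direction of $H_G$.

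The cycle $W$ is the image of $\Lambda\times\C^r$, restricted to $F\neq0$, under a birational map given by forms of degree $\delta+1$. B\'ezout's theorem gives $\deg(W\cdot\dv F)\le\delta(\delta+1)^{n+r}e(M)$.
\end{proof}

\begin{remark}{\rm
If $M=\cO_X[1/F]e^g$, Jacobson's formula shows that $\Lambda(M)$ is the graph of $dg$ over $F\ne0$. Take $g=x/y$ and $f=(x,y)$. Then $W$ is the affine space with coordinates $(g,y,\xi,\eta)$, embedded by $x=gy$, $s_1=g(y\xi-1)$, $s_2=y\eta+g$. The components $g=0$ and $y=0$ of $F=0$ give the slopes $s_1=0$ and $s_1+s_2=0$ announced in the introduction.}
\end{remark}

\section{Slopes of an analytic holonomic module}

From now on, manifolds, modules and functions are analytic.

\subsection{Restriction to a line and nearby cycles}

Let $P$ be holonomic and let $g$ be a function. Locally, choose a coherent $\cD[u]$-submodule $N_1$ of $P[1/g][u]g^u$ such that $\tau N_1\subset N_1$ and the $\tau^{-k}N_1$ exhaust this module. The module $\Psi_gP$ of unipotent moderate nearby cycles is the part of $\tau^{-k}N_1/\tau^kN_1$, for $k\gg0$, on which $u$ is nilpotent.

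The following properties are classical and do not need regularity \cite{MM,S3}. The module $\Psi_gP$ is holonomic and independent of $N_1$. Locally it is unchanged when $g$ is multiplied by a unit. The functor $\Psi_g$ is exact and commutes with projective direct images.

Let $\chi_x(P)$ be the Euler characteristic of the stalk at $x$ of the perverse de Rham complex $\DR P$. It is nonzero at a general point of each component of the support of $P$. For a projective morphism $\pi$, the number $\chi_x(\pi_+P)$ is the integral of $y\mapsto\chi_y(P)$ over $\pi^{-1}(x)$ with respect to the Euler characteristic. By Kashiwara's index theorem, $\chi_x(P)$ depends only on the germ of the characteristic cycle. Since completion is faithfully flat, $\chi_x(\Psi_gP)$ depends only on $g$ and on the formal completion of $P$ at $x$.

For $c\in\C^r$ we write $Mf^c$ for the holonomic module $\cM(c)$.

\begin{lemma}\label{lspec}
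Let $T,T_1,\dots,T_l$ be distinct images under $\Exp$ of admissible hyperplanes, and let $x_0\in X$. There is $c\in\C^r$ with $\Exp c\in T\setminus\bigcup T_i$ such that
$$\Psi_F(Mf^c)_{x_0}\ne0\iff T\subset\Exp V(\cB_{x_0}).$$
\end{lemma}

\begin{proof}
We work with stalks at $x_0$, and we take $N_1=\cD_X[u]\,mf^cF^u$.

Suppose first that $T\not\subset\Exp V(\cB_{x_0})$. By (M3) we can choose $c$ with $\Exp c$ in $T$, outside $\Exp V(\cB_{x_0})$ and outside the $T_i$. A very general linear combination $b$ of generators of $\cB_{x_0}$ vanishes nowhere on $c+\Z{\bf 1}$. The polynomial $b(c+u{\bf 1})$ annihilates $N_1/\tau N_1$ and has no integer root. Hence $\Psi_F(Mf^c)=0$.

Suppose now that $T\subset\Exp V(\cB_{x_0})$. By (M3), $T=\Exp H$ for an admissible hyperplane $H\subset V(\cB_{x_0})$. The forms $v_i=s_i-s_r$, for $i<r$, are $\tau$-invariant and are coordinates on $H$. We choose $c\in H$ by choosing the values $v_i(c)$ successively. We require that $v_i-v_i(c)$ be injective on the quotient of $\gr^\rel Q$ by the preceding elements, and that $\Exp c\notin\bigcup T_i$. This excludes only countably many values at each step.

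Let ${\mathfrak a}\subset\C[v]$ be the ideal generated by the $v_i-v_i(c)$. Our choice gives
$${\rm Tor}_1^{\C[v]}(Q,\C[v]/{\mathfrak a})=0,\qquad\gr^\rel(Q/{\mathfrak a}Q)=\gr^\rel Q/{\mathfrak a}\gr^\rel Q .$$
As a $\C[v]$-module, $\cM/N$ is a union of successive extensions of copies of $Q$. So $N/{\mathfrak a}N$ injects into $\cM/{\mathfrak a}\cM=(Mf^c)[u]F^u$, where $s=c+u{\bf 1}$. Its image is $N_1$, and hence $Q/{\mathfrak a}Q=N_1/\tau N_1$. By (M2), the relative characteristic variety of this quotient contains $(x_0,0,c)$. The minimal polynomial of $u$ on $N_1/\tau N_1$ therefore vanishes at $0$, and $\Psi_F(Mf^c)\ne0$.
\end{proof}

\subsection{The case of a good meromorphic flat bundle}

Let $E$ be a simple normal crossing divisor in a manifold $Y$, and let $\cV$ be a meromorphic flat bundle with poles on $E$. Near $y\in E$, write $E=\{y_1\cdots y_k=0\}$. Recall that $\cV$ is {\em good} if at every such point, after a ramification $y_j=z_j^d$ $(j\le k)$, its formal completion becomes a sum $\bigoplus_\varphi e^\varphi R_\varphi$ with the following properties. The $R_\varphi$ are regular. The $\varphi$ are meromorphic germs, taken modulo holomorphic ones. Each nonzero $\varphi$, and each nonzero difference of two of them, is a unit times $z^{-q}$ with $q\in\N^k\setminus\{0\}$. Such a decomposition extends formally along the stratum of $E$ through $y$; see \cite{Ke,S4}.

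For a given $\varphi$, put $I=\{i\le k\,;\,q_i>0\}$ and $J=\{j\le k\,;\,q_j=0\}$, with $q=0$ if $\varphi=0$. The group $\mu_d^k$ permutes the $\varphi$. If $\gamma$ lies in its $j$-th factor and $j\in J$, then $\gamma\varphi-\varphi$ vanishes on $z_j=0$, so it is holomorphic by goodness. The stabilizer of $\varphi$ is thus $\mu_d^J\times\Gamma$ with $\Gamma\subset\mu_d^I$. By averaging, we choose an invariant representative of $\varphi$.

The action of the stabilizer on $R_\varphi$ commutes with the $z_j\partial_{z_j}$, so $R_\varphi$ has an equivariant filtration with quotients of rank one. Consequently $\cV$ is formally isomorphic at $y$ to a successive extension of {\em elementary modules}
$$\cV_{\varphi,\beta}=\big(\rho_*\,\cO[1/y_1\cdots y_k]\,e^\varphi y^\beta\big)^\Gamma,\qquad\beta\in\C^k .$$
Here $\rho$ ramifies only the variables indexed by $I$, and the generator $e^\varphi y^\beta$ is $\Gamma$-invariant. To such a module we attach the integer
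$$\kappa=1\ \text{ if }I=\emptyset,\qquad\kappa=-q_i/|\Gamma|\ \text{ if }I=\{i\},\qquad\kappa=0\ \text{ if }|I|\ge2 .$$
In the second case, $-\kappa$ is its irregularity number along $y_i=0$.

\begin{lemma}\label{lloc}
Let $g$ be a unit times $y_1^{A_1}\cdots y_k^{A_k}$, with $A_j\in\N$. If $J$ consists of a single index $j$, with $A_j>0$ and $\beta_j\in\Z$, then $\chi_y(\Psi_g\cV_{\varphi,\beta})=(-1)^{\dim Y-1}\kappa$. In all other cases $\chi_y(\Psi_g\cV_{\varphi,\beta})=0$.
\end{lemma}

\begin{proof}
The functors $\Psi$ and $\DR$ commute with $\rho_*$ and with taking $\Gamma$-invariants. So we work on the cover and take invariants at the end. If $I\neq\emptyset$, we multiply one coordinate $z_i$, $i\in I$, by an invariant unit so that $\varphi=z^{-q}$. We also discard the unit in $g$. The module is now the external product of the following factors: the $\cO[1/y_j]y_j^{\beta_j}$ for $j\in J$, a module $\cV_I$ of rank one in the variables $z_i$, $i\in I$, and the structure sheaf in the remaining variables.

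We have $z_i\partial_{z_i}(e^\varphi z^\lambda)=(\lambda_i-q_iz^{-q})e^\varphi z^\lambda$. So $\cV_I[u]\prod_{i\in I}y_i^{A_iu}$ is generated over $\cD[u]$ by one element.

Let $J'=\{j\in J\,;\,A_j>0\}$. For $\gamma\in\Z^{J'}$, let $N_\gamma$ be the external product over $\C[u]$ of the $\cD[u]y_j^{\beta_j+\gamma_j+A_ju}$, $j\in J'$, with the whole of each other factor, twisted by its part of $g^u$. These modules are coherent, all their factors are flat over $\C[u]$, and $\tau N_\gamma=N_{\gamma+A}$. Raising $\gamma_j$ by one gives a submodule of $N_\gamma$. The quotient is obtained by replacing the $j$-th factor with
$$(\cD/\cD y_j)\otimes\C[u]/(\beta_j+\gamma_j+1+A_ju).$$

Pass from $-lA$ to $lA$ by such steps, with $l\gg0$. We obtain a filtration of the nearby cycles with exactly one nonzero quotient for each $j\in J'$ such that $\beta_j\in\Z$. This quotient is the external product of $\cD/\cD y_j$, of $\cV_I$, of a structure sheaf, and of one factor for each $j'\in J\setminus\{j\}$. Each of these last factors is of the form $\cD/\cD(y_{j'}\partial_{j'}-\lambda)$ or $\cO[1/y_{j'}]y_{j'}^\lambda$, and has $\chi_0=0$. By the K\"unneth formula, only the case $J=\{j\}$ contributes.

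It remains to compute the invariant Euler characteristic of $\DR(\cV_I)_0$ when $I\neq\emptyset$. Up to the shift by $|I|$, this stalk is the cohomology of the sheaf of flat sections of moderate growth on the torus $(S^1)^I$ of the real blow-up (see \cite{S3}; compare \cite[Proposition 5.4]{HT}). That sheaf is the extension by zero of a rank one local system on $\Omega=\{{\rm Re}\,z^{-q}>0\}$. The group $\Gamma$ acts freely on $\Omega$, so the invariant part has Euler characteristic $\chi_c(\Omega)/|\Gamma|$. If $I=\{i\}$, then $\Omega$ consists of $q_i$ open arcs. If $|I|\ge2$, each component of $\Omega$ has a circle as a factor. In both cases $\chi_c(\Omega)/|\Gamma|=\kappa$.
\end{proof}

\begin{definition}\label{dloc}
Let $\pi:Y\to X$ be a morphism with $(F\circ\pi)^{-1}(0)\subset E$. Let $a_j\in\N^r$ be the vector of the orders of the $f_i\circ\pi$ along $y_j=0$. For $\sigma\in(\C^*)^r$, put
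$$\zeta_{\cV,y}(\sigma)=\prod\big(1-e^{2i\pi\beta_j}\sigma^{a_j}\big)^{\kappa}.$$
The product runs over the elementary constituents of $\cV$ at $y$ for which $J$ consists of a single index $j$ and $a_j\ne0$.
\end{definition}

This function depends only on the connected stratum $S$ of $E$ that contains $y$, and we denote it by $\zeta_{\cV,S}$. It equals $1$ if $S$ has codimension at least three in $Y$.

\subsection{The case of an arbitrary holonomic module}

A {\em good presentation} of $(M,f)$ near $x_0$ is an equality
$$[M[1/F]]=\sum_b\epsilon_b\,[\pi_{b+}\cV_b],\qquad\epsilon_b\in\Z,$$
in the Grothendieck group of holonomic modules on a neighbourhood of $x_0$. The sum is finite, and each $\pi_b$ is a projective morphism from a connected manifold $Y_b$ to that neighbourhood. Each $\cV_b$ is good along a divisor $E_b\supset(F\circ\pi_b)^{-1}(0)$ with finitely many strata.

Good presentations exist, by the following standard induction. Let $P=P[1/F]$ be holonomic, and let $Z$ be the union of the components of largest dimension of its support. Choose a multiple $g$ of $F$ that vanishes identically on no component of $Z$, such that outside $g=0$ the space $Z$ is smooth and $P$ is the direct image of a flat bundle on $Z$. By resolution of singularities, $P[1/g]=\pi_+\cV$ for a meromorphic flat bundle $\cV$ on a projective resolution of $Z$. By the theorem of Kedlaya and Mochizuki, $\cV$ becomes good after further blow-ups; see \cite{Mo}, and \cite[III]{Ke} for the analytic case. The kernel and cokernel of $P\to P[1/g]$ are localized along $F$ and have supports of smaller dimension.

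\begin{definition}\label{dglob}
Given a good presentation and a point $x$ near $x_0$, put
$$\zeta_x=\prod_b\ \prod_{S}\ \zeta_{\cV_b,S}^{\ (-1)^{\dim Y_b-1}\,\epsilon_b\,\chi(S\cap\pi_b^{-1}(x))},$$
where $S$ runs over the connected strata of $E_b$.
\end{definition}

\begin{theorem}\label{tan}
For every sufficiently small neighbourhood $U$ of $x_0$,
$$\Exp V(\cB_{x_0})=\bigcup_{x\in U}|\dv\zeta_x| .$$
In particular, let $L\in\N^r$ be primitive. Then $L(s)=0$ is a slope of $(m,f)$ at $x_0$ if and only if some $\zeta_x$, $x\in U$, has a zero or a pole along a hypersurface $\sigma^L={\rm const}$.
\end{theorem}

\begin{proof}
Consider the components of $\Exp V(\cB_{x_0})$, together with the components of the zero sets of all the binomials that occur in the $\zeta_{\cV_b,S}$. They form a finite family of images of admissible hyperplanes. Let $T$ be one of them, and choose $c$ by Lemma \ref{lspec} so that $\Exp c$ avoids all the others.

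The binomial $1-e^{2i\pi\beta_j}\sigma^{a_j}$ has order $1$ along $T$ if $\beta_j+a_j\cdot c\in\Z$, and order $0$ otherwise. Twisting by $f^c$ replaces $\beta_j$ by $\beta_j+a_j\cdot c$. So Lemma \ref{lloc} gives
$$\chi_y\big(\Psi_{F\circ\pi_b}(\cV_bf^c)\big)=(-1)^{\dim Y_b-1}\ord_T\zeta_{\cV_b,y}.$$
Twisting by $f^c$ and applying $\Psi_F$ are exact operations that commute with $\pi_{b+}$. Integrating over the fibres, we get
$$\chi_x(\Psi_F(Mf^c))=\ord_T\zeta_x .$$
The left-hand side vanishes for all $x$ near $x_0$ if and only if $\Psi_F(Mf^c)_{x_0}=0$. By Lemma \ref{lspec}, this happens if and only if $T\not\subset\Exp V(\cB_{x_0})$. The statement on slopes follows from (M3).
\end{proof}

\section{An analytic module whose slopes come from no Lagrangian}

\subsection{Construction of the module}

Let $C\subset{\bf P}^2$ be a smooth sextic, so that $\Omega^1_C\simeq\cO_C(3)$. Let $Z\subset\C^3$ be the cone over $C$, and let $\pi:Y\to Z\subset\C^3$ be the blow-up of its vertex. Thus $Y$ is the total space of $\cO_C(-1)$, with zero section $C$. Let $\theta$ be the Euler vector field of $Y$.

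Choose a linear form $z$ whose line meets $C$ transversally, and two points $P_1,P_2$ of this intersection. Choose a linear form $t$ that vanishes at neither point. Near $P_\nu$, the functions $t$ and $v=z/t$ are coordinates on $Y$, with $C=\{t=0\}$ and $\theta=t\partial_t$.

Cover a thin neighbourhood of $C$ by three open sets: a bidisc around each $P_\nu$, and the part lying over the complement of two smaller discs. Put
$$w=t(v-t^\nu)\ \text{ on the bidisc around }P_\nu\quad(\nu=1,2),\qquad w=z\ \text{ on the third set}.$$
On the overlaps, where $|t|$ is small compared with $|v|$, the difference
$$\frac1{t(v-t^\nu)}-\frac1{tv}=\frac{t^{\nu-1}}{v(v-t^\nu)}$$
is holomorphic. The equations $w=0$ define a normal crossing divisor $R$. It consists of $C$, four fibres, and the two curves $\Delta_\nu=\{v=t^\nu\}$. The modules $\cO[1/w]e^{1/w}$ glue, through the exponentials of the differences above, to a good meromorphic flat bundle $\cV$ of rank one.

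Put $M=\cH^0\pi_+\cV$. This module is holonomic, and so it has a generator $m$ near the origin. Its support is $Z$, and its characteristic variety is $T^*_Z\C^3$ outside $\pi(R)$.

\begin{lemma}\label{lsl}
Suppose that $F(0)=0$ and that $F$ does not vanish identically on $Z$. Let $x\in\pi(R)$. Every slope of $(m,f)$ at $x$ has an equation $\sum\ord_B(f_i)\,s_i=0$, where $B$ is a branch at $x$ of $Z\cap F^{-1}(0)$ not contained in $\pi(R)$.
\end{lemma}

\begin{proof}
The other cohomology modules of $\pi_+\cV$ are supported at the origin, so $M[1/F]=\pi_+\cV[1/F]$. Blow up points above $x$ until $R\cup(F\circ\pi)^{-1}(0)$ has simple normal crossings. This gives a good presentation with one term. The function $1/w$ has a pole along every component of the resulting divisor, except the strict transforms of the branches $B$. The lemma follows from Theorem \ref{tan}.
\end{proof}

\subsection{The closed form attached to a Lagrangian}

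{\bf Suppose that a closed analytic Lagrangian $\Lambda\subset T^*U$ satisfies (\ref{star}) for all tuples of polynomials $f$ and all $x\in U$.}

For $r=1$ and $f=1$, the second formula gives $\Lambda_\infty=\car M$. The boundary of $\Lambda$ in the projective completion of $T^*U$ therefore lies in ${\bf P}(\car M)$, which has dimension $2$. By the Remmert--Stein theorem, the closure of $\Lambda$ is analytic. It follows that each $W_{f,\Lambda}$ is analytic of pure dimension $3+r$, and that some component of $\Lambda$ dominates $Z$ near the origin.

This component is Lagrangian, so its general fibre over $Z$ is a finite union of translates of the conormal line. Restricting its covectors to $Y$, we obtain an analytic surface in the projective completion of $T^*Y$. We resolve this surface and shrink $Y$ around $C$. The result is a proper, surjective, generically finite map $\rho:Y'\to Y$ from a smooth surface, together with a meromorphic $1$-form $\omega$ on $Y'$. This form is closed, because $\Lambda$ is Lagrangian. We may assume that $C'=\rho^{-1}(C)$ is connected and that $R'=\rho^{-1}(R)$ has simple normal crossings.

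The form $\omega$ has two properties.
\begin{itemize}
\item[(a)] For general $y'\in Y'$, every covector $\xi$ at $\pi\rho(y')$ with $(\pi\rho)^*\xi=\omega(y')$ belongs to $\Lambda$.
\item[(b)] For every local vector field $\vartheta$ on $Y$, the meromorphic function $\omega(\vartheta)$ on $Y'$ is holomorphic outside $R'$.
\end{itemize}
Property (a) holds by construction. If $\omega(\vartheta)$ were unbounded near a point outside $R'$, then $\Lambda_\infty$ would contain a covector not conormal to $Z$ at a point outside $\pi(R)$. This proves (b).

\begin{lemma}\label{lirr}
Let $K$ be an irreducible curve on $Y'$ or on an iterated blow-up of $Y'$. Suppose that $K$ lies above $C$, or dominates $\Delta_1$ or $\Delta_2$. Then $\omega$ is not a section of $\Omega^1(\log K)$ at the general point of $K$.
\end{lemma}

\begin{proof}
Suppose the contrary. As $\omega$ is closed, its residue along $K$ is a constant $\alpha$. Near a general point of $K$, consider the equation
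\begin{equation}\label{eqaff}
(\pi\rho)^*\xi=\omega+\sum s_i\,d\log f_i\qquad\text{in the fibre of $\Omega^1(\log K)$ at }y',
\end{equation}
in the unknowns $(\xi,s)\in\C^3\times\C^r$. Assume that the pull-backs of the $dx_j$ and the $d\log f_i$ generate $\Omega^1(\log K)$. Then the solutions form an affine bundle over an open set of points $y'$. By (a) and continuity, $(\pi\rho(y'),\xi,s)\in W$ for every solution, including those with $y'\in K$.

If $K$ dominates $\Delta_\nu$, take $r=1$ and $f=z-t^{\nu+1}$. The forms $dt$ and $d\log f$ generate $\Omega^1(\log K)$. The solutions with $y'\in K$ give a three-dimensional piece of $W\cap F^{-1}(0)$, on which $s=-\alpha/\ord_Kf$. So $\cH(\Lambda,x,f)\ne\emptyset$ at a general point $x$ of $\pi(\Delta_\nu)$. But $\cH(m,x,f)=\emptyset$ by Lemma \ref{lsl}, a contradiction.

Now let $K$ lie above $C$. After finitely many point blow-ups of $Y$, it dominates an exceptional curve over the origin. So there are polynomials $g_1,g_2$ such that $g=g_1/g_2$ restricts to a nonconstant function on $K$. Both polynomials vanish at the origin. Take
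$$f=(x_1,\ x_2,\ x_3,\ g_1,\ g_2,\ g_1-g_2).$$
All the orders $n_i=\ord_Kf_i$ are positive, and $d\log x_1$ and $d\log g$ generate $\Omega^1(\log K)$ at a general point of $K$.

For $y'\in K$ the left-hand side of (\ref{eqaff}) vanishes, since $dx_j=x_j\,d\log x_j$. So $\xi$ is arbitrary, and $s$ ranges over an affine subspace $H_{y'}$ of codimension two. This subspace lies in the hyperplane $H=\{\sum n_is_i=-\alpha\}$. Its direction contains $(0,0,0,\lambda,-\lambda-\lambda',\lambda')$ if and only if $\lambda/g+\lambda'/(g-1)=0$ at $y'$. Hence $H_{y'}$ moves with $y'$ and sweeps out an open subset of $H$.

It follows that $T_0^*\C^3\times H$ is contained in $W$. By dimension, it is a component of $W\cap F^{-1}(0)$. So $\sum n_is_i=0$ belongs to $\cH(\Lambda,0,f)$. This contradicts Lemma \ref{lsl}, because one of $x_1,x_2,x_3$ has order zero along any given branch $B$.
\end{proof}

Near a point of $C'$, write $\omega=d\varphi+\sum\alpha_i\,d\log y_i$. Here the $y_i$ are equations of the branches of $R'$, the $\alpha_i$ are constants, and $\varphi$ is meromorphic with poles on $R'$. By Lemma \ref{lirr}, $\varphi$ has a pole along every branch of $C'$, and along every curve that dominates some $\Delta_\nu$.

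The function $\varphi$ has no indeterminacy point on $C'$. Otherwise some blow-up would contain a curve above $C$ along which $\varphi$ has no pole, against Lemma \ref{lirr}. So, near $C'$, the functions $1/\varphi$ are local equations of an effective divisor $D$ whose support contains $C'$.

Two local choices of $\varphi$ differ by a holomorphic function, so their ratio equals $1$ on $|D|$. Hence $\cO(D)$ has degree zero on every curve of $C'$. The coefficient $b_\nu$ of $\Delta_\nu$ in $\rho_*D$ is positive.

\begin{lemma}\label{lhol}
Let $\vartheta$ be a vector field near $y\in C$ that is tangent to $R$. Then $\omega(\vartheta)/\varphi$ is holomorphic at every point of $\rho^{-1}(y)$.
\end{lemma}

\begin{proof}
We may assume that $\omega(\vartheta)$ is not identically zero. The divisor $\dv\omega(\vartheta)+D$ has nonnegative coefficient along every curve not contracted by $\rho$. Outside $R'$ this follows from (b). Along a non-contracted component of $R'$, it holds because $\vartheta$ lifts, at a general point, to a vector field tangent to that component. This divisor also has degree zero on each curve of $\rho^{-1}(y)$. The intersection matrix of these curves is negative definite, so the divisor is effective.
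\end{proof}

\subsection{Two incompatible residue conditions}

\begin{theorem}\label{tno}
No closed analytic Lagrangian $\Lambda\subset T^*U$ satisfies (\ref{star}) for the module $M$, for all tuples of polynomials $f$ and all $x\in U$.
\end{theorem}

\begin{proof}
Suppose that $\Lambda$ exists, and keep the notation above. Near $P_\nu$ put $v'=v-t^\nu$. Let $\vartheta_0=t\partial_t$ and $\vartheta_1=v'\partial_{v'}$ in the coordinates $(t,v')$. These fields are tangent to $R$, and
\begin{equation}\label{eqeul}
\theta=\vartheta_0-\frac{\nu t^\nu}{v-t^\nu}\,\vartheta_1 .
\end{equation}
Near the other points of $C$, put $\vartheta_0=\theta$. Where two definitions of $\vartheta_0$ apply, they differ by $t$ times a field tangent to $R$.

By Lemma \ref{lhol}, the functions $\omega(\vartheta_0)/\varphi$ glue on $C'$ to a holomorphic function. As $C'$ is compact and connected, this function is a constant $-a$. On a curve that dominates $C$, the number $a$ is the coefficient of $D$ divided by the ramification index. So $a>0$, and $\omega(\vartheta_0)$ has divisor $-D$ near $C'$. We shall show that $a=1$ and that $a=2$.

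Let $d$ be the degree of $\rho$, and let $\Nm$ and $\Tr$ be its norm and trace. Near $P_\nu$, the function $\Nm\omega(\vartheta_0)$ is a unit times $t^{-da}v'^{\,-b_\nu}$. The function $\mu=\omega(\vartheta_1)/\omega(\vartheta_0)$ is holomorphic near $\rho^{-1}(P_\nu)$. We claim that
\begin{equation}\label{eqtr}
(\Tr\mu)(P_\nu)=b_\nu/a .
\end{equation}
At a general point of $\Delta_\nu$ we have $\Tr\mu=\sum e_{y'}\mu(y')$, where $y'$ runs over the preimages and $e_{y'}$ is the ramification index. If $D_{y'}$ is the coefficient of $D$ at $y'$, then $\omega(\vartheta_1)/\varphi$ takes the value $-D_{y'}/e_{y'}$ there. Moreover $\sum D_{y'}=b_\nu$. As the point tends to $P_\nu$, the values of $\omega(\vartheta_0)/\varphi$ tend to $-a$. This gives (\ref{eqtr}).

Consider the meromorphic function $h=\Nm\omega(\theta)$ on a neighbourhood of $C$. Near a point of $C\setminus\{P_1,P_2\}$, its divisor is supported on $R$, and $\theta$ is tangent to $R$. So $\theta(h)/h$ is holomorphic there. Its Taylor expansion along the fibres of $Y\to C$ reads
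$$\theta(h)/h=\sum_{j\ge0}h_j,\qquad h_j\in H^0\big(C\setminus\{P_1,P_2\},\cO_C(j)\big).$$

Near $P_\nu$, put $\eta=t^\nu/v$. By (\ref{eqeul}),
$$h=({\rm unit})\cdot t^{-da}\,v^{-b_\nu}\,(1-\eta)^{-b_\nu}\,\Nm\Big(1-\frac{\nu\eta}{1-\eta}\,\mu\Big).$$
The logarithm of the product of the last two factors is a power series in $\eta$, with coefficients holomorphic in $(t,v)$ at $P_\nu$. Its first term is $(b_\nu-\nu\Tr\mu)\eta$. Since $\theta(\eta)=\nu\eta$, formula (\ref{eqtr}) gives
$$\frac{\theta(h)}h=\sum_{l\ge0}c_l(t,v)\,\frac{t^{\nu l}}{v^l},\qquad c_l\text{ holomorphic},\qquad c_1(0,0)=\nu b_\nu\Big(1-\frac\nu a\Big).$$
So $h_j$ has a pole of order at most $j/\nu$ at $P_\nu$. Since $b_\nu>0$, the section $h_\nu$ has a pole of order exactly one at $P_\nu$, unless $a=\nu$.

A meromorphic $1$-form on $C$ cannot have a simple pole as its only singularity. The section $t^2h_1$ of $\cO_C(3)\simeq\Omega^1_C$ is holomorphic outside $P_1$. Hence $a=1$.

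Let $\ell$ be an equation of the tangent line to $C$ at $P_1$. It does not vanish at $P_2$, because the line $z=0$ is transversal to $C$. The section $\ell h_2$ of $\Omega^1_C$ is holomorphic outside $P_2$. Hence $a=2$.

This contradiction proves the theorem, and with it Result 4.
\end{proof}

\begin{thebibliography}{BVWZ}

\bibitem[Bi]{Bi} T.~Bitoun, On the $p$-supports of a holonomic $\cD$-module, Invent. Math. 215 (2019); arXiv:1012.4081.

\bibitem[BLSW]{BLSW} N.~Budur, Y.~Liu, L.~Saumell, B.~Wang, Cohomology support loci of local systems, Michigan Math. J. 66 (2017).

\bibitem[BMM]{BMM} J.~Brian\c{c}on, Ph.~Maisonobe, M.~Merle, \'Eventails associ\'es \`a des fonctions analytiques, and \'Equations fonctionnelles associ\'ees \`a des fonctions analytiques, Proc. Steklov Inst. Math. 238 (2002).

\bibitem[BMR]{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c, D.~Rumynin, Localization of modules for a semisimple Lie algebra in prime characteristic, Ann. of Math. 167 (2008).

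\bibitem[BVWZ]{BVWZ} N.~Budur, R.~van der Veer, L.~Wu, P.~Zhou, Zero loci of Bernstein--Sato ideals, Invent. Math. 225 (2021), 45--72.

\bibitem[EGA]{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, Publ. Math. IH\'ES 28 (1966).

\bibitem[Gi]{Gi} V.~Ginsburg, Characteristic varieties and vanishing cycles, Invent. Math. 84 (1986).

\bibitem[HT]{HT} H.~Hu, J.-B.~Teyssier, Cohomological boundedness for flat bundles on surfaces and applications, arXiv:2204.14230.

\bibitem[Ke]{Ke} K.~S.~Kedlaya, Good formal structures for flat meromorphic connections. II: Excellent schemes, J. Amer. Math. Soc. 24 (2011). III: Irregularity and turning loci, Publ. RIMS 57 (2021); arXiv:1308.5259.

\bibitem[Ko]{Ko} M.~Kontsevich, Holonomic $\cD$-modules and positive characteristic, Jpn. J. Math. 4 (2009).

\bibitem[KT]{KT} K.~Kudomi, K.~Takeuchi, On characteristic cycles of irregular holonomic D-modules, arXiv:2503.10090.

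\bibitem[L]{L} F.~Loeser, Fonctions z\^eta locales d'Igusa \`a plusieurs variables, int\'egration dans les fibres, et discriminants, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[Mai]{Mai} Ph.~Maisonobe, Filtration relative, l'id\'eal de Bernstein et ses pentes, Rend. Semin. Mat. Univ. Padova 150 (2023), 81--125. Results are numbered as in the arXiv version of October 2016.

\bibitem[MM]{MM} Ph.~Maisonobe, Z.~Mebkhout, Le th\'eor\`eme de comparaison pour les cycles \'evanescents, S\'emin. Congr. 8, Soc. Math. France, 2004.

\bibitem[Mo]{Mo} T.~Mochizuki, Wild harmonic bundles and wild pure twistor $D$-modules, Ast\'erisque 340 (2011).

\bibitem[S1]{S1} C.~Sabbah, Proximit\'e \'evanescente I, II, Compositio Math. 62 and 64 (1987).

\bibitem[S2]{S2} C.~Sabbah, Modules d'Alexander et $\cD$-modules, Duke Math. J. 60 (1990).

\bibitem[S3]{S3} C.~Sabbah, Introduction to Stokes structures, Lecture Notes in Math. 2060, Springer, 2013.

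\bibitem[S4]{S4} C.~Sabbah, A remark on the irregularity complex, J. Singul. 16 (2017); arXiv:1609.01744.

\bibitem[Ts]{Ts} Y.~Tsuchimoto, Endomorphisms of Weyl algebra and $p$-curvatures, Osaka J. Math. 42 (2005).

\bibitem[W]{W} L.~Wu, Generalized nearby cycles via relative and logarithmic $\cD$-modules, with an appendix by C.~Sabbah, arXiv:2602.05314.

\end{thebibliography}

\end{document}
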